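\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\title[Cochains and loop spaces of groups of Lie type]
{The $A_\infty$ structures on the cohomology and loop space homology of finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

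\begin{abstract}
Benson and Greenlees determined the $A_\infty$ algebras $H^*(BG;\F_p)$ and $H_*(\Omega BG^\wedge_p;\F_p)$ when $G$ has cyclic Sylow $p$-subgroups. For odd $p$ we extend their theorem to arbitrary rank and to non-abelian Sylow subgroups. We treat groups with an abelian Sylow subgroup whose automizer is a reflection group, finite reductive groups at very good non-defining primes that do not divide the order of the twist, and linear and unitary groups at all odd non-defining primes. Both algebras are derived Clifford algebras of one explicit polynomial. We deduce a presentation of the Pontryagin ring.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime and $k=\F_p$. Chains and cochains have coefficients in $k$; other fields of characteristic $p$ are obtained by extending scalars. We grade cohomologically, so chains lie in non-positive degrees. Reflection means pseudoreflection.

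\subsection*{Previous results}
Suppose $G$ has a cyclic Sylow $p$-subgroup of order $N$ and inertial index $e>1$, and put $h=N-(N-1)/e$. Benson and Greenlees \cite{BG1} showed that the $A_\infty$ structures on $H^*(BG)$ and $H_*(\Omega BG^\wedge_p)$ are determined by
\begin{equation}\label{eq:BG}
m_N(t,\dots,t)=\pm x^h,\qquad m_h(\xi,\dots,\xi)=\pm\tau^N .
\end{equation}
They studied the singularity categories of these algebras in \cite{BG2}. Benson \cite{Ben} made similar calculations at the prime $2$ for groups with dihedral, semidihedral or quaternion Sylow subgroups.

For groups of Lie type, calculations of the cohomology rings go back to Quillen \cite{Qui}; see also \cite{BrM}. There are structural results on growth, complete intersection properties and duality \cite{Levi,BGS,Ben,Gre}. To my knowledge, for odd $p$ the pair of $A_\infty$ structures had not been determined in any of the cases below in which $W$ is irreducible of rank at least two.

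\subsection*{Derived Clifford algebras}
Let $\Lambda$ be a commutative, evenly graded $k$-algebra, and let $v_1,\dots,v_r$ be variables of even degree. Let $F=\sum_{\alpha\ne0}F_\alpha v^\alpha\in\Lambda[v]$ have degree $2$. Define the DG $\Lambda$-algebra
\[
\Cl_\Lambda(F)=\Lambda\langle a_\alpha: 0\ne\alpha\in\mathbb N^r\rangle,\qquad |a_\alpha|=1-|v^\alpha|,\qquad
da_\alpha=F_\alpha-\sum_{\substack{\beta+\gamma=\alpha\\ \beta,\gamma\neq0}}a_\beta a_\gamma .
\]
Its underlying algebra is free associative over the central subring $\Lambda$. We write $a_j$ for the generator indexed by the $j$th unit vector.

\subsection*{The potential}
Let $L$ be a $\Z_p$-lattice of rank $r$, let $W\le GL(L)$ be a finite reflection group, and let $N>1$ be a power of $p$. We call $L$ a \emph{$p$-permutation lattice} if it is a summand of a permutation $\Z_pW$-lattice. Put $V=L/pL$ and $S=\Sym(V^*)=k[y_1,\dots,y_r]$, with $|y_i|=2$. Suppose that
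\[R=S^W=k[x_1,\dots,x_r],\qquad |x_j|=2d_j,\]
is polynomial. Put $Q=k[\tau_1,\dots,\tau_r]$ with $|\tau_j|=2-2d_j$, and define
\begin{equation}\label{eq:Phi}
g_j=\sum_{i=1}^r y_i\Bigl(\frac{\partial x_j}{\partial y_i}\Bigr)^{N},\qquad
\Phi=\sum_{j=1}^r g_j\,\tau_j^N .
\end{equation}
The $g_j$ are $W$-invariant because the $N$th power map is $k$-linear. Thus $\Phi\in k[x,\tau]$, and it has degree $2$. We can regard it as a polynomial in $\tau$ over $R$, or as a polynomial in $x$ over $Q$.

\begin{mainthm}\label{thm:A}
Let $Y$ and $(W,L,N)$ be as in one of the following cases.
\begin{enumerate}
\item[(a)] $Y=BG^\wedge_p$, where $G$ is finite with Sylow $p$-subgroup $P\cong(\Z/N)^r$, and $W=N_G(P)/C_G(P)$ acts on $P/pP$ as a reflection group. Here $L$ is the lattice lifting $P$.
\item[(b)] $Y=BX(q)$, the homotopy fixed points of the Adams operation $\psi^q$, where $1\ne q\in1+p\Z_p$. Here $X$ is a connected $p$-compact group with $H^*(BX)$ polynomial, its Weyl lattice $(W,L)$ is a $p$-permutation lattice, and $N$ is the $p$-part of $q-1$.
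\item[(c)] $Y=BG^\wedge_p$, where $G=\mathbf G(\F_q)$, $p\nmid q$, and $\mathbf G$ is connected reductive with twisting automorphism of order prime to $p$. We assume that $p$ is very good for $\mathbf G$, or that $G$ is $GL_n(q)$ or $GU_n(q)$. Here $N$ is the $p$-part of $q^{p-1}-1$, and $(W,L)$ is the relative Weyl group recalled in Section~\ref{sec:spaces}.
\end{enumerate}
Then $R$ is polynomial, and there are quasi-isomorphisms of DG algebras
\[
C^*(Y)\simeq\Cl_R(\Phi),\qquad C_*(\Omega Y)\simeq\Cl_Q(-\Phi).
\]
The same conclusion holds in the following case.
\begin{enumerate}
\item[(d)] $Y=BG^\wedge_p$, where $p\nmid q$ and $G$ is $SL_n(q)$ (put $\epsilon=1$) or $SU_n(q)$ (put $\epsilon=-1$). Take $R,Q,\Phi$ as for $GL_n(q)$ or $GU_n(q)$, and set $x_1=\tau_1=0$ if $q\equiv\epsilon\pmod p$. Here $x_1$ is the linear invariant.
\end{enumerate}
\end{mainthm}

Part (a) also settles abelian $P$ that are not homocyclic. Such a $P$ is a product of $W$-invariant homocyclic groups, and each reflection moves only one factor. So $P\rtimes W$ is a product of groups as in (a), and the two algebras are the corresponding tensor products.

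Proposition~\ref{prop:Ainf} translates Theorem~\ref{thm:A} into operations. The minimal model $H^*(Y)=R\otimes\ext(t_1,\dots,t_r)$ can be taken $R$-linear, with $m_i=0$ unless $N-2$ divides $i-2$, and with
\[m_N(t_j,\dots,t_j)=\pm g_j .\]
The $m_i$ with $i\ge3$ vanish on all other tuples of the $t_j$. Dually, $C_*(\Omega Y)$ has a $Q$-linear model on $Q\otimes\ext(\xi_1,\dots,\xi_r)$. Its symmetrized operations on the $\xi_j$ are, up to sign, the coefficients of $\Phi$ as a polynomial in $x$. For $r=1$ and $W=\Z/e$ we have $x=y^e$ and $\Phi=e\,x^h\tau^N$, which gives \eqref{eq:BG} after rescaling.

To describe the Pontryagin ring, let $\fm$ be the augmentation ideal of $R$. A degree-preserving linear change of the $\tau_j$ changes the $g_j$ linearly. So we may assume that $g_1,\dots,g_s$ are linearly independent in $\fm/\fm^2$ and that $g_j\in\fm^2$ for $j>s$. Extend $z_1=g_1,\dots,z_s=g_s$ to homogeneous polynomial generators $z_1,\dots,z_r$ of $R$.

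\begin{mainthm}\label{thm:B}
In every case of Theorem~\ref{thm:A}, the ring $H_*(\Omega Y)$ is generated by central elements $\tau_1,\dots,\tau_r$ and elements $\xi_{s+1},\dots,\xi_r$, where $|\xi_a|=1-|z_a|$. Defining relations are
\[
\tau_1^N=\dots=\tau_s^N=0,\qquad
\xi_a\xi_b+\xi_b\xi_a=-\frac{\partial^2\Phi}{\partial z_a\partial z_b}\Big|_{z=0}\quad(a,b>s).
\]
\end{mainthm}

\begin{maincor}\label{cor:C}
Let $q\equiv1\pmod p$, let $N$ be the $p$-part of $q-1$, and let $n\ge1$. Then $H_*(\Omega BGL_n(q)^\wedge_p)$ is generated by central classes $\tau_j\in H_{2j-2}$ for $1\le j\le n$, and classes $\xi_a\in H_{2a-1}$ for $1\le a\le n$ with $a\not\equiv1\pmod N$. Defining relations are
\[
\tau_j^N=0\quad(j\le\lceil n/N\rceil),\qquad
\xi_a\xi_b+\xi_b\xi_a=\begin{cases}\tau_j^N&\text{if }a+b=N(j-1)+1,\\0&\text{if }a+b\not\equiv1\pmod N.\end{cases}
\]
For $SL_n(q)$, omit $\tau_1$.
\end{maincor}

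The exceptional relation $\xi^2+\tau^3=0$ of \cite{BG1} is the case $n=2$, $N=3$. For an example with non-abelian Sylow subgroup, $SL_3(4)$ at $p=3$ has $\Phi=x_2^2\tau_2^3+x_2^2x_3\tau_3^3$. We do not treat $p=2$, or the exceptional groups at bad primes.

\subsection*{Method}
We compute the cochains of the finite torus $L/NL$ equivariantly and then descend to $Y$. Since $p$ may divide $|W|$, we cannot descend by averaging. Instead we show, for two lifting problems, that the lifts at each stage form a torsor. Invariant lifts then differ by invariant classes. For the first problem the reason is evenness. For the second it is that $N$th powers have zero derivative.

Even $E_2$-cells are an idea of Lurie \cite{Rot}, and the $E_2$-formality of even polynomial algebras is a theorem of Horel \cite{Hor}. The obstruction calculus follows Goldman and Millson \cite{GM}. Section~\ref{sec:loop} adapts Koszul duality for matrix factorizations \cite{Eis,Dyc,Pos}.

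\section{Derived Clifford algebras}

Let $A$ be a DG $\Lambda$-algebra. Power series rings are completed in each degree separately. The \emph{curvature} of a degree one element $\theta\in A[[v]]$ without constant term is $d\theta+\theta^2$. The element $a=\sum a_\alpha v^\alpha$ has curvature $F$, and it is universal: DG $\Lambda$-algebra maps $\Cl_\Lambda(F)\to A$ correspond to elements $\theta$ of curvature $F$.

\begin{lemma}\label{lem:PBW}
Let $K\subset\Cl_\Lambda(F)$ be the $\Lambda$-span of the products $a_I=a_{i_1}\cdots a_{i_l}$ with $i_1<\dots<i_l$ and $l\ge0$. Then $K$ is the Koszul complex on the linear coefficients of $F$, and its inclusion is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The first assertion is clear. Filter both complexes increasingly by giving $a_\alpha$ filtration $|\alpha|$. The associated graded of $\Cl_\Lambda(F)$ is $\Lambda$ tensored with the cobar construction on the coalgebra dual to $k[v]$. This cobar construction has cohomology $\operatorname{Ext}_{k[v]}(k,k)=\ext(a_1,\dots,a_r)$. So the inclusion is a quasi-isomorphism on associated gradeds. The filtrations are exhaustive and bounded below.
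\end{proof}

\begin{proposition}\label{prop:Ainf}
The complex $K$ has a strictly unital $\Lambda$-linear $A_\infty$ structure, quasi-isomorphic to $\Cl_\Lambda(F)$, such that
\[
\sum_{v_{j_1}\cdots v_{j_i}=v^\alpha}m_i(a_{j_1},\dots,a_{j_i})=\pm F_\alpha\qquad(i=|\alpha|).
\]
For $i\ge3$ each summand lies in $kF_\alpha$. If $F$ is homogeneous of polynomial degree $N\ge3$ in $v$, then $m_1=0$, and $m_i=0$ unless $N-2$ divides $i-2$.
\end{proposition}

\begin{proof}
Consider the universal case, in which $\Lambda$ is the polynomial ring on the non-zero coefficients $F_\alpha$. Give $a_\alpha$ and $F_\alpha$ \emph{weight} $\alpha$, and \emph{lengths} $1$ and $2$ respectively. The complex $\Cl_\Lambda(F)/K$ is acyclic and semifree over $\Lambda$. So $K$ is a strong deformation retract, compatibly with both gradings. Homotopy transfer gives strictly unital operations $m_i$ and a strictly unital quasi-isomorphism $(f_i):K\to\Cl_\Lambda(F)$. The maps $m_i$ and $f_i$ preserve weight and change length by $2-i$ and $1-i$. All of this survives base change, so the universal case suffices.

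The part of $K$ of length two is spanned by the $F_\alpha$ and the $a_ja_l$. This proves the assertion about summands. In the homogeneous case, comparing total weight with length shows that a structure constant of $m_i$ of degree $l$ in the $F_\alpha$ satisfies $i-2=(N-2)l$.

Put $b=\sum a_jv_j$. With the usual Maurer--Cartan signs, put $c=\sum\pm m_i(b,\dots,b)$ and $\theta=\sum\pm f_i(b,\dots,b)$. The terms $a_ja_l$ cancel in $m_2(b,b)$, so the coefficient of $v^\alpha$ in $c$ lies in $kF_\alpha$. The identities for a strictly unital morphism therefore give $d\theta+\theta^2=c$. By the gradings, $\theta=\sum\lambda_\alpha a_\alpha v^\alpha$ with $\lambda_\alpha\in k$, and $\lambda_\alpha=1$ when $|\alpha|=1$. Setting all $F_\alpha=0$ in the equation gives $\lambda_{\beta+\gamma}=\lambda_\beta\lambda_\gamma$. Hence $\theta=a$ and $c=F$.
\end{proof}

Now let $D=k\oplus\fn$ be a finite-dimensional, commutative, evenly graded local algebra, and fix $F\in(\Lambda\otimes\fn)^2$. A \emph{solution} is an element $\theta\in(A\otimes\fn)^1$ of curvature $F$. The gauge group $1+(A\otimes\fn)^0$ acts on solutions by $\theta\mapsto\gamma^{-1}\theta\gamma+\gamma^{-1}d\gamma$. Let $\cM(A,D)$ be the set of orbits. Since $F$ is central, the derivation $d_\theta=d+[\theta,-]$ of $A\otimes D$ has square zero.

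\begin{lemma}\label{lem:obs}
Let $J\subset\fn$ be a graded ideal with $\fn J=0$.
\begin{enumerate}
\item A solution over $D/J$ lifts to $D$ if and only if a natural obstruction in $H^2(A\otimes J)$ vanishes.
\item The group $H^1(A\otimes J)$ acts by addition, transitively on each non-empty fibre of $\cM(A,D)\to\cM(A,D/J)$. The stabilizer of $[\theta]$ is the image of the connecting map $H^0(A\otimes\fn/J,d_\theta)\to H^1(A\otimes J)$.
\item This stabilizer is zero if $H(A\otimes D,d_\theta)\to H(A)$ is surjective.
\item The functor $\cM(-,D)$ takes quasi-isomorphisms of DG $\Lambda$-algebras to bijections. So it is defined on their homotopy category.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lift the solution to any element $\theta$. Then $o=d\theta+\theta^2-F$ lies in $A\otimes J$, and $do=[o,\theta]=0$. Adding $z\in(A\otimes J)^1$ to $\theta$ adds $dz$ to $o$.

(2) Gauge transformations over $D/J$ lift to $D$. Two solutions with the same reduction differ by a cocycle $z\in(A\otimes J)^1$, and adding $z$ commutes with gauge transformations. Finally, $1+b$ takes $\theta$ to $\theta+z$ if and only if $d_\theta b=z$.

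(3) Lifting a basis of $H(A)$ to $d_\theta$-cocycles gives a $D$-linear chain map $H(A)\otimes D\to(A\otimes D,d_\theta)$. By induction on length, it is a quasi-isomorphism after tensoring with any finite graded $D$-module. So the connecting map is zero.

(4) By filtering by powers of $\fn$, a quasi-isomorphism induces isomorphisms on all the cohomology groups in (1) and (2). Now use induction on $\dim D$.
\end{proof}

\section{The spaces}\label{sec:spaces}

Let $BT=K(L,2)$ and $P=L/NL$, and let $BP\to BT$ be the homotopy fibre of multiplication by $N$. Naturally in $L$,
\[H^*(BT)=S,\qquad H^*(BP)=S\otimes\ext(u_1,\dots,u_r),\]
where $u_i$ is a copy of $y_i$ in degree one. For $x\in S$ put $dx=\sum_i u_i\,\partial x/\partial y_i$.

\begin{lemma}\label{lem:Sol}
If $L$ is a $p$-permutation lattice, then $H^*(BP)^W$ has the same bigraded Poincar\'e series as the corresponding invariants over $\mathbb Q_p$. If also $R$ is polynomial, then $H^*(BP)^W=R\otimes\ext(dx_1,\dots,dx_r)$.
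\end{lemma}

\begin{proof}
Each $\Sym^a(L^*)\otimes\ext^b(L^*)$ is a summand of a lattice with a basis permuted up to sign. Since $p$ is odd, taking invariants of such a lattice commutes with reduction mod $p$. This proves the first claim. If $R$ is polynomial, it follows that the $d_j$ are the degrees of $W$ in characteristic zero. The fraction field of $S$ is Galois over that of $R$, so the Jacobian of the $x_j$ is non-zero. Hence $R\otimes\ext(dx_j)$ embeds in $H^*(BP)^W$. By Solomon's theorem \cite{Sol}, which is the asserted equality in characteristic zero, the Poincar\'e series agree.
\end{proof}

The next proposition collects what we need from topology; compare \cite{Qui,BrM}.

\begin{proposition}\label{prop:spaces}
In cases {\rm(a)--(c)}, $L$ is a $p$-permutation lattice and $R$ is polynomial. There are a map $Y\to Z$ and a map of arrows
\[j:(BP\to BT)\longrightarrow(Y\to Z)\]
such that $jw\simeq j$ as maps of arrows for every $w\in W$, and $j$ identifies $H^*(Z)$ with $R$ and $H^*(Y)$ with $H^*(BP)^W$.
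\end{proposition}

\begin{proof}
(a) The group $W$ has order prime to $p$, and $Y\simeq B(P\rtimes W)^\wedge_p$ by Swan's theorem. The module $P$ is projective over $(\Z/N)W$, so it lifts to a projective lattice $L$. The ring $R$ is polynomial by the Chevalley--Shephard--Todd theorem. Take $Y\to Z$ to be the $p$-completion of $BP_{hW}\to BT_{hW}$.

(b) Take $Z=BX$, with maximal torus $\iota:BT\to BX$. We use three facts from \cite[\S9]{DW}: $S$ is finite over $H^*(BX)$; the ring $H^*(BX;\Z_p)\otimes\mathbb Q$ is the ring of $W$-invariants over $\mathbb Q_p$; and $\Map(BT,BX)_\iota\simeq BT$. Since $H^*(BX)$ is even, the second fact and Lemma~\ref{lem:Sol} show that it has the Poincar\'e series of $S^W$. So it is a domain of dimension $r$, and it embeds in $S$ by the first fact. Thus $H^*(BX)=R$.

Choose a homotopy $\psi^q\iota\simeq\iota q$. Then $\iota$ and all the $\iota w$ are maps of spaces with a self-equivalence. They are points of $(\Map(BT,BX)_\iota)^{h\Z}$, which is connected because $BT$ is simply connected. Passing to homotopy fixed points and their evaluation maps gives $j$ with $jw\simeq j$. Here we use that the fibres of $q-1$ and of $N$ on $BT$ are equivariantly equivalent over $BT$.

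The space $Y$ is the homotopy pullback of the diagonal of $BX$ along $(1,\psi^q)$, and $\psi^q$ acts trivially on $R$. Its Eilenberg--Moore spectral sequence has
\[E_2=\operatorname{Tor}^{R\otimes R}(R,R)=R\otimes\ext(dx_1,\dots,dx_r).\]
It collapses, since the generators lie in columns $0$ and $-1$. The same holds for $BT$, and the map of $E_2$-terms is injective. So $H^*(Y)$ embeds in $H^*(BP)^W$. Equality follows from Lemma~\ref{lem:Sol} by counting dimensions.

(c) We reduce to (b). Let $X_0$ be the $p$-compact group with the root datum of $\mathbf G$, and let $(W_0,L_0)$ be its Weyl lattice. As $p$ is not a torsion prime, $H^*(BX_0)$ is polynomial \cite{Bor}.

We first check that $L_0$ is a $p$-permutation lattice. This is clear for $GL_n$. If $p$ is very good, it does not divide the determinant of the Cartan matrix. So $L_0$ is the sum of a trivial lattice and the coroot lattices of the simple factors. In type $A_{m-1}$ we have $p\nmid m$, and the coroot lattice is a summand of $\Z_p^m$. In types $B,C,D$ it has a basis permuted up to sign, which suffices as $p$ is odd. In the exceptional types, consider the equivariant maps
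\[\lambda\mapsto\sum_\alpha\langle\alpha,\lambda\rangle[\alpha],\qquad[\alpha]\mapsto\alpha^\vee\]
to and from the permutation lattice on the roots. Their composite is a scalar, and taking traces shows that it is twice the Coxeter number. The Coxeter numbers are $6,12,12,18,30$, so this scalar is a unit at good primes.

Write $q=\zeta q'$ with $\zeta^{p-1}=1$ and $q'\in1+p\Z_p$. Friedlander's theorem \cite[Theorem 12.2]{Fri} and the untwisting theorem of Broto and M{\o}ller \cite[Theorems B and E]{BrM} give the following; see also \cite[Introduction and Appendix]{GL} and \cite[\S3]{KMS}. We have $Y\simeq BX(q')$, where $X$ is the homotopy fixed point group of $X_0$ for the cyclic $p'$-group generated by the product of the twist and $\psi^\zeta$. The $p$-compact group $X$ is connected and has polynomial cohomology. Its Weyl lattice is $L=L_0^\phi$, where $\phi\in GL(L_0)$ is a representative of that generator which normalizes $W_0$, has order prime to $p$, and has fixed lattice of maximal rank. Its Weyl group is $W=W_1/W_2$, where $W_1$ and $W_2$ are the setwise and pointwise stabilizers of $L$ in $W_0$. This is the relative Weyl group in the statement of (c). For split $\mathbf G$ and $q\equiv1\pmod p$ it is $(W_0,L_0)$.

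The $W_2$-fixed points of a permutation lattice have a basis of orbit sums. So $L_0^{W_2}$ is a $p$-permutation lattice for $W$. For $w\in W_1$ the commutator $[\phi,w]$ lies in $W_2$. Hence $\phi$ commutes with $W$ on $L_0^{W_2}$, and averaging over $\langle\phi\rangle$ exhibits $L$ as a $W$-summand. Thus (b) applies.
\end{proof}

\section{$E_2$-algebras}

We work in the derived $\infty$-category $\mathcal D$ of $k$, and write $[-,-]$ for homotopy classes of $E_2$-algebra maps. An algebra is \emph{even} if its odd cohomology vanishes. Graded commutative rings are regarded as $E_2$-algebras with zero differential.

\begin{lemma}\label{lem:E2}
Let $R$ be a polynomial algebra on finitely many generators of even degree, and let $C\to C'$ be a map of even $E_2$-algebras.
\begin{enumerate}
\item Every graded algebra map $R\to H(C)$ is induced by an $E_2$-map, and $\pi_1\Map_{E_2}(R,C)=0$ at every base point.
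\item Suppose that $W$ acts on $C'$ in the homotopy category, fixing the map $C\to C'$, and that this map identifies $H(C)$ with $H(C')^W$. Then $[R,C]\to[R,C']^W$ is bijective.
\item If $|y|=2$ and $H^2(C)\to H^2(C')$ is injective, then $[k[y],C]\to[k[y],C']$ is injective. Also $[k[y],k]$ is a point.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the generators of $R$ weight one. We construct weight-graded $E_2$-maps $R_m\to R$ that are equivalences in weights at most $m$, starting with $R_0=k$. Let $\Delta_m$ be the weight $m$ part of the fibre of $R_{m-1}\to R$, and let $R_m$ be the pushout of
\[k\longleftarrow\operatorname{Free}_{E_2}(\Delta_m)\longrightarrow R_{m-1}.\]
This leaves lower weights unchanged and cones off $\Delta_m$ in weight $m$, as required. So $R=\operatorname{colim}R_m$, and the derived $E_2$-indecomposables of $R$ are $\bigoplus_m\Sigma\Delta_m$.

The double suspension of the indecomposables is the reduced twofold bar construction \cite{BaM}, \cite[\S13]{GKRW}. For $R$, the first bar construction has exterior homology on odd generators, and the second has divided power homology on even generators. Therefore $\Delta_m$ has only odd cohomology. For $R=k[y]$ the second bar construction lies in degree zero, so $\Sigma\Delta_m$ lies in degree $2$.

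Forget the weights. There are fibre sequences, natural in $C$,
\[\Map_{E_2}(R_m,C)\to\Map_{E_2}(R_{m-1},C)\to\Map_{\mathcal D}(\Delta_m,C).\]
The last space is connected, has $\pi_2=0$, and has fundamental group
\[G_m(C)=\Hom^0(H(\Sigma\Delta_m),H(C)).\]
By induction, $\pi_1\Map_{E_2}(R_m,C)=0$ at all base points. It follows that $[R_m,C]\to[R_{m-1},C]$ is surjective and that its fibres are $G_m(C)$-torsors. The maps on $\pi_2$ are also surjective. The Milnor sequences now give $[R,C]=\lim[R_m,C]$ and $\pi_1\Map_{E_2}(R,C)=0$. As $R_1$ is free on the generators of $R$, this proves (1). Part (3) follows by induction on $m$.

For (2), we have $G_m(C)=G_m(C')^W$. We show by induction that $[R_m,C]\to[R_m,C']^W$ is bijective. Injectivity follows from the torsor description. Let $b\in[R_m,C']$ be invariant. Its restriction to $R_{m-1}$ comes from $[R_{m-1},C]$; extend that class to $a\in[R_m,C]$. The image of $a$ is invariant, and it differs from $b$ by a unique element of $G_m(C')$. By uniqueness this element is invariant, so it lies in $G_m(C)$ and we can correct $a$. Now pass to the limit.
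\end{proof}

A \emph{pair} $(C,A)$ consists of an $E_2$-algebra $C$ and an associative algebra $A$ in left $C$-modules. Pairs form the $\infty$-category $\cP=\operatorname{Alg}(\operatorname{LMod}(\mathcal D))$. We use the following standard properties \cite[Chapter 4, \S5.1, \S7.1]{HA}.
\begin{itemize}
\item $\cP$ is symmetric monoidal under the componentwise tensor product over $k$, and equivalences are detected on cohomology.
\item Restriction of scalars makes $(C,A)\mapsto C$ a cartesian fibration. The fibre over a commutative evenly graded ring $\Lambda$ is the $\infty$-category of DG $\Lambda$-algebras with quasi-isomorphisms inverted.
\item A map of $E_\infty$-algebras defines a pair, and so does a ring $\Lambda$ together with a DG $\Lambda$-algebra. Both constructions are symmetric monoidal functors.
\end{itemize}

\section{The torus}

By Lemma~\ref{lem:E2}(1), we may fix an $E_2$-equivalence $\sigma:k[y]\to C^*(K(\Z_p,2))$. It makes $C^*(B\Z/N)$ into a DG $k[y]$-algebra $B_1$, with cohomology $k[y]\otimes\ext(u)$.

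\begin{lemma}\label{lem:rank1}
Let $U$ have degree zero. There is an element of $B_1[[U]]$ of curvature $yU^N$ whose linear coefficient represents a non-zero multiple of $u$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Choose a cocycle $\theta_1$ representing $u$. We construct $\theta(U)=\theta_1U+\cdots$ and $f\in U^2k[[U]]$ with $d\theta+\theta^2=yf(U)$, one order at a time. The error at each order is a cocycle of degree two. Since $H^2(B_1)=ky$, it can be absorbed into the next coefficients of $f$ and $\theta$.

\emph{Step 2.} Let $D=k\oplus\fn$ be a quotient of a power series ring on finitely many variables of degree zero, and let $c\in\fn$. We claim that any compatible system of gauge classes of curvature $yc$ over the rings $D/\fn^m$ is represented by $\theta(\varphi)$, for some $\varphi\in\fn$ with $f(\varphi)=c$.

Suppose this holds modulo $\fn^m$. Modulo $\fn^{m+1}$, the class has a representative $\theta(\varphi)+z$ with $z\in B_1\otimes\fn^m/\fn^{m+1}$. Then $dz=y(c-f(\varphi))$. Since $y$ is non-zero in cohomology, $c=f(\varphi)$ and $dz=0$. So $z$ is cohomologous to $\theta_1\eta$ for some $\eta\in\fn^m/\fn^{m+1}$. Replace $\varphi$ by $\varphi+\eta$. This proves the claim.

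\emph{Step 3.} The series $f$ has order exactly $N$. Indeed, by Step 2 its order is at least $m\ge2$ if and only if there is a solution of curvature zero over $k[\varepsilon]/\varepsilon^m$ with non-zero linear class. By Lemma~\ref{lem:obs}(4) with $\Lambda=k$, we may test this in the normalized bar cochains of $\Z/N$. There the solutions are the cochains $\chi-1$, where $\chi:\Z/N\to1+\varepsilon k[\varepsilon]/\varepsilon^m$ is a homomorphism. Such a homomorphism with non-zero linear term exists exactly when $m\le N$.

\emph{Step 4.} The series $f$ is an $N$th power. To see this, note that multiplication on $C^*(B\Z/N)$ is a map of $E_\infty$-algebras which restricts to the identity on the first factor. It gives a morphism $\mu:B_1\otimes_kB_1\to B_1$ in the homotopy category of DG $k[y]$-algebras, with $y$ acting on the first factor. Over $D=k[[U]][\varepsilon]/\varepsilon^N$ the element
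\[\theta(U)\otimes1+1\otimes\theta(\varepsilon)\]
has curvature $yf(U)$, because $f(\varepsilon)=0$. Its image under $\mu$ has linear class $u(U+\varepsilon)$. Step 2 gives $\varphi\equiv U+\varepsilon\pmod{\fn^2}$ with $f(\varphi)=f(U)$.

Write $f=\omega^{p^l}$ with $\omega'\ne0$. Then $p^l$ divides $N$. Suppose that $p^l<N$. We have $(\omega(\varphi)-\omega(U))^{p^l}=0$ in $D$, and $k[[U]]$ is a domain. So $\omega(\varphi)-\omega(U)$ is divisible by $\varepsilon^2$. Writing $\varphi=\varphi_0(U)+\varepsilon\varphi_1(U)+\cdots$, we get $\omega'(\varphi_0)\varphi_1=0$. This is impossible, because $\varphi_0=U+\cdots$ and $\varphi_1$ is a unit.

Thus $f=\omega^N$, where $\omega$ has order one. Substituting the compositional inverse of $\omega$ into $\theta$ gives the required element.
\end{proof}

Rescale $u$, and correspondingly all the $u_i$, so that the multiple in the lemma is $1$.

For any lattice $L$, let $U_1,\dots,U_r$ be the basis of $V$ dual to the $y_i$, placed in degree zero. Put
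\[
\Psi=\sum_iy_iU_i^N,\qquad \cT_0(L)=(S,\Cl_S(\Psi)),\qquad \cT(L)=(C^*(BT),C^*(BP)).
\]
Let $\Theta\in\Cl_S(\Psi)[[U]]$ be the universal element. The tensor $\Psi\in V^*\otimes\Sym^NV$ is the linear map $v\mapsto v^N$, which is natural in $V$. A linear map $\lambda:V\to V'$ therefore carries $\Theta$ to an element of curvature $\lambda^*\Psi'$. By universality, $\cT_0$ is a strict contravariant functor of $L$. In particular $W$ acts on $\Cl_S(\Psi)$, and $\Theta$ is invariant under the diagonal action. By Lemma~\ref{lem:PBW}, and since $N\ge3$, we have $H(\Cl_S(\Psi))=S\otimes\ext(u_1,\dots,u_r)$ naturally, where $u_i=[a_i]$.

\begin{proposition}\label{prop:torus}
If $L$ is a $p$-permutation lattice, there is an equivalence $\cT_0(L)\to\cT(L)$ which induces the identity on cohomology and is $W$-equivariant in the homotopy category of $\cP$.
\end{proposition}

\begin{proof}
For $L=\Z_p$ and trivial $W$, use $\sigma$ and Lemma~\ref{lem:rank1}. For $\widetilde L=\Z_p^m$, take the composite
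\[\cT_0(\widetilde L)\to\cT_0(\Z_p)^{\otimes m}\to\cT(\Z_p)^{\otimes m}\to\cT(\widetilde L).\]
The first map classifies the sum of the $m$ universal elements; these anticommute, so their curvatures add. The second is the tensor power of the rank one equivalence. The third is the K\"unneth map. All three are $\Sigma_m$-equivariant, and the composite is the identity on cohomology.

In general, choose $W$-maps $L\to\widetilde L\to L$ with composite the identity, where $W$ permutes a basis of $\widetilde L$. The composite $\cT_0(L)\to\cT_0(\widetilde L)\to\cT(\widetilde L)\to\cT(L)$ is equivariant and induces the identity on cohomology.
\end{proof}

\section{The cochain algebra}

\begin{proof}[Proof that $C^*(Y)\simeq\Cl_R(\Phi)$ in cases {\rm(a)--(c)}]
Put $B=\Cl_S(\Psi)$. The group $W$ acts on $B$ by DG $R$-algebra automorphisms.

\emph{Step 1: an invariant $R$-linear map.} Propositions~\ref{prop:spaces} and~\ref{prop:torus} give a $W$-invariant morphism
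\[(C^*(Z),C^*(Y))\to(S,B)\]
in the homotopy category of $\cP$. By Lemma~\ref{lem:E2}(2), the inclusion $i:R\to S$ lifts to an $E_2$-map $\rho:R\to C^*(Z)$. Restricting along $\rho$, represent $C^*(Y)$ by a cofibrant DG $R$-algebra $A$. There is a fibre sequence over $i$,
\[\Map_R(A,B)\to\Map_\cP((R,A),(S,B))\to\Map_{E_2}(R,S).\]
The base has trivial fundamental group by Lemma~\ref{lem:E2}(1). So the first map is injective on $\pi_0$, with image the classes over $[i]$. It is also $W$-equivariant. We obtain a DG $R$-algebra map $f:A\to B$ with $wf=f$ in the homotopy category of DG $R$-algebras, for all $w\in W$. It identifies $H(A)$ with $H(B)^W$.

\emph{Step 2: an invariant solution in $B$.} The substitution
\begin{equation}\label{eq:sub}
U_i\longmapsto\sum_j\tau_j\,\frac{\partial x_j}{\partial y_i}
\end{equation}
preserves degrees and is $W$-equivariant, where $W$ fixes the $\tau_j$. It takes $\Psi$ to $\Phi$. So it takes $\Theta$ to a $W$-invariant element $\vartheta\in B[[\tau]]$ of curvature $\Phi$. The linear part of $\vartheta$ represents $\sum_j\tau_j\,dx_j$.

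Differentiate $d\Theta+\Theta^2=\Psi$ with respect to $U_i$. Since $p$ divides $N$,
\[d\Bigl(\frac{\partial\Theta}{\partial U_i}\Bigr)+\Bigl[\Theta,\frac{\partial\Theta}{\partial U_i}\Bigr]=0 .\]
After the substitution \eqref{eq:sub}, this gives a $d_\vartheta$-cocycle whose constant term represents $u_i$. The elements of $S$ are also $d_\vartheta$-cocycles, and $d_\vartheta$ is a derivation. So every class in $H(B)$ lifts to a $d_\vartheta$-cocycle. Put $D_m=Q/(\tau)^{m+1}$ and $J_m=(\tau)^m/(\tau)^{m+1}$. By Lemma~\ref{lem:obs}(3), the stabilizer of $[\vartheta]\in\cM(B,D_m)$ in $H^1(B\otimes J_m)$ is zero for all $m\geq1$.

\emph{Step 3: descent.} We construct compatible solutions $\theta_m\in A\otimes D_m$ of curvature $\Phi$ with $[f\theta_m]=[\vartheta]$. Start with $\theta_0=0$, and suppose that $\theta_{m-1}$ is given. Its lifting obstruction maps to zero in $H^2(B\otimes J_m)$, because $\vartheta$ lifts. Since $H(f)$ is injective, $\theta_{m-1}$ has a lift $\theta'$. By Step 2,
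\[[f\theta']=[\vartheta]+z\]
for a unique $z\in H^1(B\otimes J_m)$. The class $[f\theta']$ is $W$-invariant by Step 1 and Lemma~\ref{lem:obs}(4), and $[\vartheta]$ is invariant too. By uniqueness, $z$ is invariant. So $z=[fz']$ for a cocycle $z'\in A\otimes J_m$. Put $\theta_m=\theta'-z'$.

The limit of the $\theta_m$ defines a DG $R$-algebra map $\Cl_R(\Phi)\to A$. It sends $t_j=[a_j]$ to $dx_j$. By Lemmas~\ref{lem:PBW} and~\ref{lem:Sol}, it takes an $R$-basis of cohomology to an $R$-basis. So it is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof in case {\rm(d)}]
All spaces are $p$-completed. Put $q_0=\epsilon q$. By Friedlander's theorem, $Y\simeq BSU(n)(q_0)$, and the corresponding general linear or unitary group has classifying space $Y'=BU(n)(q_0)$. There is a fibre sequence $Y\to Y'\to BU(1)(q_0)$. If $q_0\not\equiv1\pmod p$, its base is contractible and we are done.

Suppose $q_0\equiv1\pmod p$. Apply the preceding proof to $Y'$, and let $R,\Phi,\rho$ refer to $Y'$. Here $L=\widetilde L=\Z_p^n$, the $x_j$ are the elementary symmetric functions, and $S\to C^*(BT)$ is $\sigma^{\otimes n}$.

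Identify $k[x_1]$ with $k[y]$. We claim that $\rho|_{k[x_1]}\simeq\det^*\circ\,\sigma$ as $E_2$-maps to $C^*(BU(n))$. By Lemma~\ref{lem:E2}(3), we may check this after restricting to the first diagonal $U(1)$. There both maps become $\sigma$. For the first map this uses the uniqueness of the augmentation of $k[y]$, which is also part of Lemma~\ref{lem:E2}(3).

The composite $Y\to BU(n)\xrightarrow{\det}BU(1)$ is null. So the claim gives a map of pairs $(k[x_1],\Cl_R(\Phi))\to(k,C^*(Y))$. As $\Cl_R(\Phi)$ is a semifree complex over $k[x_1]$, extension of scalars gives a morphism $\Cl_R(\Phi)/(x_1)\to C^*(Y)$. The subalgebra generated over $R/(x_1)$ by the $a_\alpha$ with $\alpha_1=0$ is a derived Clifford algebra, and we obtain
\[\Cl_{R/(x_1)}(\Phi|_{x_1=\tau_1=0})\longrightarrow C^*(Y).\]
The Eilenberg--Moore spectral sequences of $Y'$ and $Y$ collapse as in Proposition~\ref{prop:spaces}. They show that $H^*(Y')\to H^*(Y)$ is onto, and that $H^*(Y)$ has the Poincar\'e series of $k[x_2,\dots,x_n]\otimes\ext(t_2,\dots,t_n)$. In particular $x_1$ and $t_1$ map to zero, for degree reasons. So the displayed map is onto in cohomology. It is bijective by Lemma~\ref{lem:PBW} and a dimension count.
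\end{proof}

\section{The loop space}\label{sec:loop}

In every case $Y$ is connected and $p$-complete, has mod $p$ homology of finite type, and has a finite $p$-group as fundamental group. Hence
\[C_*(\Omega Y)\simeq\mathbf R\!\End_{C^*(Y)}(k)\]
as DG algebras \cite[\S4.22]{DGI}. The next proposition therefore completes the proof of Theorem~\ref{thm:A}.

\begin{proposition}\label{prop:Koszul}
Let $A=\Cl_R(\Phi)$. Let $z_1,\dots,z_r$ be any homogeneous polynomial generators of $R$, and form $\Cl_Q(-\Phi)$ using these variables. Then $\mathbf R\!\End_A(k)\simeq\Cl_Q(-\Phi)$.
\end{proposition}

\begin{proof}
\emph{Step 1: a model for $k$.} Let $M=R\otimes\ext(e_1,\dots,e_r)$ be the Koszul complex. Its differential is $\sum z_i\iota_i$, where $\iota_i$ is the contraction dual to $e_i$. Take new variables $z'_i$, and choose homogeneous polynomials $\Phi_i(z,z',\tau)$ in the ideal $(\tau)$ such that
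\[\Phi(z,\tau)-\Phi(z',\tau)=\sum_i(z_i-z_i')\Phi_i .\]
Then
\begin{equation}\label{eq:delta}
\delta(z')=\sum_i\bigl((z_i-z_i')\iota_i+\Phi_ie_i\bigr)\quad\text{satisfies}\quad
\delta(z')^2=\Phi(z,\tau)-\Phi(z',\tau).
\end{equation}
Put $\delta=\delta(0)$, so that $\delta^2=\Phi$. The element $\delta-\sum z_i\iota_i\in\End_R(M)[[\tau]]$ has curvature $\Phi$. It makes $M$ a DG $A$-module with cohomology $k$ in degree zero.

Such a module is unique up to quasi-isomorphism. Indeed, $H^{<0}(A)=0$ and $H^0(A)=k$. Starting from $A$, attach free modules to kill a basis of the cohomology in positive degrees, and iterate. This leaves $H^{\le0}$ unchanged, and the result maps quasi-isomorphically to any such module. So $M$ represents $k$.

\emph{Step 2: its endomorphisms.} Let $E=\End_R(M)[[\tau]]$, with differential $[\delta,-]$. We show that $E\simeq\mathbf R\!\End_A(M)$. Let $\Gamma$ be the $Q$-module with basis $\tau^{-\alpha}$ for $\alpha\in\mathbb N^r$, in which monomials with a positive exponent are zero. Give $\widetilde M=A\otimes_RM\otimes\Gamma$ the differential
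\[
\partial(b\otimes m\otimes\gamma)=db\otimes m\otimes\gamma
-(-1)^{|b|}\sum_\alpha ba_\alpha\otimes m\otimes\tau^\alpha\gamma
+(-1)^{|b|}b\otimes\delta(m\otimes\gamma).
\]
The first two terms define an operator of square $-\Phi$. It anticommutes with the third, which has square $\Phi$. So $\partial^2=0$. Filtering $\Gamma$ by $|\alpha|$ shows that $\widetilde M$ is semifree over $A$.

Define a chain map $\widetilde M\to M$ by the action on $A\otimes_RM\otimes1$, and by zero on the other summands. Since $A$ is a tensor algebra over $R$, the sequence
\[0\to\bigoplus_{\alpha\ne0}A\otimes_RM\to A\otimes_RM\to M\to0\]
is exact, where the first map is $b\otimes m\mapsto b\otimes a_\alpha m-ba_\alpha\otimes m$ on the summand $\alpha$. The complex $\widetilde M$ is, up to signs, the cone of this first map. So $\widetilde M\to M$ is a semifree resolution.

The $\tau_j$ act locally nilpotently on $\Gamma$, so $E$ acts on $M\otimes\Gamma$. This gives a DG algebra map $E\to\End_A(\widetilde M)$. Its composite with the quasi-isomorphism
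\[\End_A(\widetilde M)\to\Hom_A(\widetilde M,M)=\End_R(M)[[\tau]]\]
is the identity. Hence $E\simeq\mathbf R\!\End_A(M)$.

\emph{Step 3: identification of $E$.} By \eqref{eq:delta}, the element $\delta(z')-\delta\in E[z']$ has curvature $-\Phi(z',\tau)$. It defines a DG $Q$-algebra map $\Cl_Q(-\Phi)\to E$, which sends $a_i$ to $-\iota_i$ modulo $(\tau)$. Consider
\[K\longrightarrow\Cl_Q(-\Phi)\longrightarrow E\longrightarrow\Hom_R(M,k)[[\tau]].\]
The first map is the quasi-isomorphism of Lemma~\ref{lem:PBW}. The last is induced by $M\to k$. It is a quasi-isomorphism because it is one on the associated gradeds of the complete $\tau$-adic filtrations.

Modulo $(\tau)$, the composite takes the $a_I$ to a basis. So it identifies the last complex with $K\otimes_Qk[[\tau]]$. It remains to show that $K\to K\otimes_Qk[[\tau]]$ is a quasi-isomorphism. Graded completion affects only the variables of degree zero, which are those with $d_j=1$. For these, \eqref{eq:Phi} gives $g_j=x_j$. So, after a linear change of basis, their powers $\tau_j^N$ are among the elements defining the Koszul complex $K$. They form a regular sequence in both $Q$ and $k[[\tau]]$, and the two quotient rings agree. Both complexes are therefore quasi-isomorphic, compatibly, to the Koszul complex of the remaining elements over this quotient.
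\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Proposition~\ref{prop:Koszul} with the generators $z_i$ of the theorem, and write $\xi_\alpha$ for the generators of $\Cl_Q(-\Phi)$. The part of $\Phi$ linear in $z$ is $\sum_{j\le s}z_j\tau_j^N$. So $d\xi_j=-\tau_j^N$ for $j\le s$, and $d\xi_a=0$ for $a>s$. By Lemma~\ref{lem:PBW}, the homology is free over $Q/(\tau_1^N,\dots,\tau_s^N)$ on the increasing products of $\xi_{s+1},\dots,\xi_r$.

The formulas for $d\xi_\alpha$ with $|\alpha|=2$ give the stated anticommutators. Since $p$ is odd, the algebra with the stated presentation is spanned by the same increasing products. So it maps isomorphically to the homology.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Let $c(T)=\prod_i(1+y_iT)=1+\sum_{j\geq1} x_jT^j$, so that $x_j=0$ for $j>n$. By \eqref{eq:Phi},
\[
\sum_jg_jT^{N(j-1)+1}=\sum_iy_iT\prod_{l\ne i}(1+y_l^NT^N)=c(T)^N\sum_i\frac{y_iT}{1+(y_iT)^N}.
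\]
As $N$ is odd, the last sum consists of the terms of $Tc'(T)/c(T)$ with exponent congruent to $1$ modulo $N$. Modulo $\fm^3$ we have $c^N\equiv1$ and $c'/c\equiv\bigl((c-1)-\tfrac12(c-1)^2\bigr)'$. Therefore
\[
g_j\equiv x_m-\frac12\sum_{\substack{a+b=m\\a,b\ge1}}x_ax_b\pmod{\fm^3},\qquad m=N(j-1)+1 .
\]
So $s=\lceil n/N\rceil$, and the $x_a$ with $a\not\equiv1\pmod N$ extend $g_1,\dots,g_s$ to a system of generators of $R$. In these coordinates, the second derivative of $\Phi$ at zero with respect to $x_a$ and $x_b$ is $-\tau_j^N$ if $a+b=N(j-1)+1$ with $j>s$, and is zero otherwise. Since $\tau_j^N=0$ in homology for $j\le s$, Theorem~\ref{thm:B} gives the stated presentation. For $SL_n(q)$, set $x_1=\tau_1=0$.
\end{proof}

\end{document}
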